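\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Homogeneous spaces all of whose affine and complete
embeddings have infinitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EA}{\textup{(EA)}}
\newcommand{\EC}{\textup{(EC)}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sgl}{\mathfrak{sl}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
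\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that continuous families of orbits cannot always be removed
by changing the embedding of a homogeneous space. Every simple
algebraic group $G$ of large rank $r$ has a connected subgroup $H$
such that $G/H$ is quasiaffine and each affine or complete embedding
of $G/H$ contains infinitely many $G$-orbits. The number of parameters
is bounded below by a constant multiple of $r^2$, which is the largest
possible order of growth. In complexity one, on the contrary,
embeddings with finitely many orbits always exist.
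\end{abstract}


\section{Introduction.}

Let $\kk$ be an algebraically closed field of characteristic zero,
$G$ a connected reductive group over $\kk$, and $H\subseteq G$ a closed
subgroup. By an \emph{embedding} of $G/H$ we mean an irreducible
$G$-variety, not necessarily normal, that contains $G/H$ as an open
orbit. Complete embeddings always exist. Affine ones exist exactly
when $G/H$ is quasiaffine, and then $H$ is called \emph{observable}.
The size of the set of orbits is measured as follows.

\begin{definition}
Let a connected algebraic group $F$ act on a variety $X$. For an
irreducible $F$-stable subvariety $Y\subseteq X$ put
$$
d_F(Y)=\dim Y-\max_{y\in Y}\dim Fy=\trdeg\kk(Y)^F.
$$
The largest of these numbers is the \emph{modality} $\md_FX$.
It vanishes if and only if $X$ consists of finitely many orbits.
\end{definition}

If $B$ is a Borel subgroup of $G$, then $c(Y)=d_B(Y)$ is the
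\emph{complexity} of an irreducible $G$-variety $Y$. Homogeneous spaces
of complexity zero are called \emph{spherical}. The largest modality
of an embedding has long been known.

\begin{theorem}[Vinberg~\cite{vin}, Akhiezer~\cite{akh2}]\label{max}
The maximum of $\md_GX$ over all embeddings $X$ of $G/H$ equals
$c(G/H)$.
\end{theorem}

In particular, the spherical spaces are those for which every
embedding has finitely many orbits \cite{ser}, \cite{lv}, \cite{akh}.
I.~V.~Arzhantsev and D.~A.~Timashev \cite{at}, \cite{ar} found the
affine counterpart for reductive $H$: the maximal modality of an affine
embedding is $0$ if $N_G(H)/H$ is finite, and is $c(G/H)$ or $c(G/H)-1$
otherwise. V.~L.~Popov~\cite{po} listed the groups all of whose orbit
closures have finitely many orbits.

These results concern the worst embedding of a given space. To study
$G/H$ by means of an embedding, however, one needs only a single good
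one. This leads to the following two properties:

\begin{center}
\begin{tabular}{ll}
\EA & \itshape Some affine embedding of $G/H$ has finitely many orbits.\\[3pt]
\EC & \itshape Some complete embedding of $G/H$ has finitely many orbits.
\end{tabular}
\end{center}

Does {\EC} hold for all homogeneous spaces, and {\EA} for all
quasiaffine ones? Large complexity is no obstacle to either property.

\begin{example}
If $H$ is reductive, then $G/H$ is affine, so {\EA} holds.
\end{example}

\begin{example}
If $H=P\cap P^-$ is the common Levi subgroup of two opposite parabolic
subgroups, then $G/P\times G/P^-$ is a complete embedding of $G/H$.
It has finitely many orbits by the Bruhat decomposition.
\end{example}

\begin{example}
Property {\EC} holds for $H=\{e\}$, where the complexity is maximal.
Indeed, let $Y$ be a complete embedding of $G/U$, where $U$ is a maximal
unipotent subgroup. Then $B$ has finitely many orbits in
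$Y$~\cite{vin}, and the open one is free. Hence $Y\times G/B$ is an
embedding of $G$ with finitely many orbits.
\end{example}

The closest results in the negative direction that we know are those
of~\cite{at2}. It is proved there that an affine embedding with a fixed
point has infinitely many orbits if a non-trivial connected semisimple
group acts on it faithfully by equivariant automorphisms. This applies
to most canonical embeddings $\Spec\kk[G/P_u]$, where $P_u$ is the
unipotent radical of a parabolic subgroup. It says nothing about the
less symmetric embeddings of the same spaces.

We show that both properties can fail. Our main result is

\begin{theorem}\label{main}
Let $G$ be a simple group of rank at least $27864\,d$, where $d$ is a
positive integer. Then there is a connected observable subgroup
$H\subset G$ such that
$$
\md_GX\ \ge\ d^2+1
$$
for every affine embedding and every complete embedding $X$ of $G/H$.
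In particular, $G/H$ has neither {\EA} nor {\EC}.
\end{theorem}

Thus $H$ occurs as the stabilizer of a vector in a $G$-module, and the
orbit closure of every such vector, in every module, contains a
continuous family of orbits. We have not tried to optimize the
constant, but the order of growth is best possible:

\begin{corollary}\label{growth}
Every simple group $G$ of rank $r\ge27864$ has a quasiaffine
homogeneous space all of whose affine and complete embeddings $X$
satisfy
$$
10^{-10}\,r^2\ <\ \md_GX\ \le\ r^2 .
$$
\end{corollary}

The subgroup $H$ is constructed in Section~\ref{constr}, where
Theorem~\ref{main} and its corollary are derived from a more precise
statement. That statement is proved in Section~\ref{proof}.

In Section~\ref{one} we show that the families of orbits occurring in
complexity one, such as those found in \cite{akh} and \cite{at}, can
always be avoided.

\begin{theorem}\label{c=1}
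If $c(G/H)\le1$, then $G/H$ has a projective embedding with finitely
many orbits. If, in addition, $H$ is observable, then {\EA} holds.
\end{theorem}

In Section~\ref{nonred} we drop the assumption that $G$ is reductive.
The examples then become small, and the minimal modality can be
computed exactly.

\begin{theorem}\label{exact}
Let $G$ be a connected linear algebraic group, $M$ a
finite-dimensional $G$-module, and $Z\subseteq\PP(M^*)$ the closure of
an orbit $O$. Put $\LL=\mathcal O_Z(1)$. Let $O_n$ be the total space of
$\LL^{\oplus n}|_O$, regarded as a homogeneous space of
$G_n=G\ltimes M^n$, where $M^n$ acts by adding sections. If
$n\ge\dim G+\md_GZ$, then the minimal modality of a complete embedding
of $O_n$ equals $\md_GZ$.
\end{theorem}

\begin{corollary}\label{unip}
For each $m\ge1$, some unipotent group acts transitively on
$\kk^{3m+2}$ in such a way that the minimal modality of an equivariant
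completion is exactly~$m$.
\end{corollary}

We do not decide whether {\EC} can fail when both $G$ and $H$ are
reductive; see the end of Section~\ref{proof}.


\subsubsection*{Notation and conventions}

Varieties may be reducible, and all subgroups are closed;
\\
$F^0$ is the identity component and $F_u$ the unipotent radical of a
group $F$;
\\
$Z_F(\,\cdot\,)$ is the centralizer in $F$;
\\
$X^F$ is the fixed point set and $F_x$ is the stabilizer of $x\in X$;
\\
$\Gr(d,W)$ is the Grassmannian of $d$-dimensional subspaces of $W$;
\\
the product of two spaces of operators is the span of the products of
their elements.

A lowercase Gothic letter stands for the Lie algebra of the group with
the same name, unless it is defined otherwise.


\section{Spaces with unavoidable families of orbits.}\label{constr}

Fix $d\ge1$ and put $\ell=7d$. The subgroup $H$ will be the semidirect
product of a semisimple group $S$ and a unipotent group assembled from
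$S$-submodules of a matrix algebra. A subgroup of this general shape was
used by I.~V.~Losev for another purpose \cite[2.2]{at2}.

\paragraph{The module $V$.}
Let $E_0$ be the simple $SL(2)$-module of dimension~$6$. By the
Clebsch--Gordan formula,
$$
\End E_0=\kk\cdot1\oplus N_1\oplus\dots\oplus N_5,
$$
where $N_j$ is simple of dimension $2j+1$. We have
\begin{equation}\label{schur}
1\in N_jN_j,\qquad (N_jN_k)^{SL(2)}=0\quad\text{for } j\ne k .
\end{equation}
Indeed, the trace form is non-degenerate on $N_j$. So the submodule
$N_jN_j$ does not lie in $\sgl(E_0)$ and must contain the trivial
summand. The second assertion follows from Schur's lemma.

Put $E=E_0\otimes E_0\otimes E_0$. For $i=1,2,3$, let
$N_{ij}\subset\End E$ be the space $N_j$ acting on the $i$-th factor.
Take vector spaces $D_0,\dots,D_3$ of dimension $3$, a space $L$ of
dimension $4\ell$, and spaces $W_1,W_2,W_3$ of dimension $5d$. Set
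$$
V_i=E\otimes D_i,\qquad
V=(V_0\otimes L)\oplus\bigoplus_{i=1}^3(V_i\otimes W_i).
$$
Then $\dim V=648\cdot43d=27864\,d$. The group
$SL(2)^3\times\prod_{i=0}^3SL(D_i)$ acts on $V$, with trivial action on
$L$ and on the $W_i$. Let $S_0$ be its image in $SL(V)$. The eight
$S_0$-modules $V_i$, $V_i^*$ are simple, non-trivial and pairwise
non-isomorphic. We regard $GL(L)$ and $GL(W_i)$ as subgroups of $GL(V)$.

For subspaces $F\subset L$ and $\eta\subset W_i$, define $S_0$-stable
subspaces of $\sgl(V)$ by
\begin{align*}
\fa_{ij}(F,\eta)&=N_{ij}\otimes\Hom(D_0,D_i)\otimes\Hom(L/F,\eta),\\
\fb_{ij}(F,\eta)&=N_{ij}\otimes\Hom(D_i,D_0)\otimes\Hom(W_i/\eta,F),\\
\fr(F)&=1_{V_0}\otimes\Hom(L/F,F).
\end{align*}
The operators in $\fa_{ij}$ map $V_0\otimes L$ to $V_i\otimes W_i$, those
in $\fb_{ij}$ go in the opposite direction, and all operators vanish on
the remaining summands of $V$. Let $Z_i=\Gr(d,W_i)^5$, and let
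$Z_i^\circ\subset Z_i$ be the open set of tuples of pairwise distinct
subspaces. For $\theta=(\theta_1,\dots,\theta_5)\in Z_i$ put
$$
\fm_i(F,\theta)=\sum_{j=1}^5
\bigl(\fa_{ij}(F,\theta_j)+\fb_{ij}(F,\theta_j)\bigr).
$$

Fix a flag $L\supset F_1\supset F_2\supset F_3\supset0$ with successive
quotients of dimension $\ell$. Let $R$ be the unipotent radical of its
stabilizer in $SL(L)$, so that
\begin{equation}\label{R}
\fr=\fr(F_1)+\fr(F_2)+\fr(F_3),\qquad \dim R=6\ell^2=294d^2 .
\end{equation}
Fix also $\sigma^i\in Z_i$ with
$W_i=\sigma^i_1\oplus\dots\oplus\sigma^i_5$. The $SL(W_i)$-orbit of
$\sigma^i$ is dense in $Z_i$. Let $\fn\subset\End V$ be the associative
algebra without unit generated by the three spaces
$\fm_i(F_i,\sigma^i)$.

\begin{lemma}\label{nil}
The algebra $\fn$ is nilpotent and $S_0$-stable, and $\fn^{S_0}=0$.
\end{lemma}

\begin{proof}
Write $\fa_{ij}$, $\fb_{ij}$ for the generating subspaces. Consider a
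non-zero product of them, and read the factors in the order in which
they are applied. The letters $\fa$ and $\fb$ must alternate. If
$\fa_{ij}$ is followed by $\fb_{i'j'}$, then $i'=i$ and $j'\ne j$. If
$\fb_{ij}$ is followed by $\fa_{i'j'}$, then $F_i\not\subseteq F_{i'}$,
whence $i'>i$. So each first index occurs at most twice, and if it
occurs twice, then the second indices differ. In particular, $\fn^7=0$.

Furthermore, the $\End E$-factor of the product has the form
$T_1\otimes T_2\otimes T_3$, where each $T_i$ is $\kk\cdot1$, or $N_j$,
or $N_jN_k$ with $j\ne k$. At least one $T_i$ is not of the first kind.
By~\eqref{schur}, the product contains no non-zero
$SL(2)^3$-invariants. By complete reducibility, neither does the sum of
all such products.
\end{proof}

Hence $N=1+\fn$ is a connected unipotent subgroup of $SL(V)$ with Lie
algebra $\fn$, normalized by $S_0$.

\paragraph{The subgroup $H$.}
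Let $G$ be simple of rank at least $\dim V$. Then $G$ is isogenous to
one of the groups
$$
SL(V\oplus V'),\qquad SO(V\oplus V'\oplus V^*),\qquad
Sp(V\oplus V'\oplus V^*).
$$
In the first case $V'\ne0$. In the other two, $V$ and $V^*$ are dual
isotropic subspaces orthogonal to $V'$. We use the same letter for
connected subgroups that correspond under the isogeny.

Let $P\ne G$ be the parabolic subgroup preserving $V$. The
decomposition above defines a Levi subgroup of $P$, which contains
$SL(V)$. Choose a one-parameter subgroup $\rho$ in the center of this
Levi subgroup with positive weights on $\mathfrak p_u$. Let $S'$ be the
commutator subgroup of $SL(V')$, $SO(V')$ or $Sp(V')$, respectively. Put
$$
S=S_0S',\qquad K=Z_G(S)^0,\qquad H=S\,N\,P_u .
$$

By Schur's lemma, $K$ preserves the summands $V$, $V'$, $V^*$. Up to
isogeny,
\begin{equation}\label{K}
K\subseteq GL(L)\times GL(W_1)\times GL(W_2)\times GL(W_3)\times K',
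\qquad \dim K'\le1,
\end{equation}
where $K'$ accounts for the action on $V'$. The group $K$ contains $R$,
the groups $SL(W_i)$, and $\rho(\kk^*)$. It acts on the Grassmannians of
$L$ and $W_i$, and the spaces $\fm_i(F,\theta)$ and $\fr(F)$ depend
$K$-equivariantly on $F$ and~$\theta$.

\begin{theorem}\label{basic}
Let $X$ be an affine or complete $G$-variety. Suppose that $x_0\in X$ is
fixed by $H$ and has finite stabilizer in $R$.

\textup{(1)} If $\md_GX<22d^2$, then for some $i$ there are a
$K$-variety $I$ and $K$-equivariant morphisms
$$
X^S\longleftarrow I\longrightarrow Z_i^\circ,
$$
of which the first is injective and the second is surjective.

\textup{(2)} In all cases, $\md_GX\ge d^2+1$.
\end{theorem}

So an embedding of moderate modality encodes all configurations of five
distinct $d$-dimensional subspaces. The idea of the proof is as follows.
Every configuration $\theta$ is a limit of translates of $\sigma^i$.
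Therefore $\fm_i(F_i,\theta)$ lies in the isotropy algebras of a large
set of points of $X$. An isotropy algebra containing two such spaces,
for two different configurations, contains $\fr(F_i)$. But $R$ is too
large to fix that whole set. Hence some point of the set determines the
configuration.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The group $H$ is connected and has no non-trivial characters. By
Chevalley's theorem it is the stabilizer of a vector in a $G$-module,
so it is observable. The subalgebra $\fr$ lies in the Levi subalgebra of
$\mathfrak p$ and is fixed by $S$. Hence Lemma~\ref{nil} gives
$$
\fr\cap\mathfrak h\subseteq(\mathfrak s+\fn)^S=0 .
$$
Thus Theorem~\ref{basic} applies to the base point of any affine or
complete embedding of $G/H$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{growth}]
Take $d=\lfloor r/27864\rfloor$. Then
$$
d^2+1\ge\frac{(d+1)^2}{2}>\frac{r^2}{2\cdot27864^2}>10^{-10}r^2 .
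$$
By Theorem~\ref{max}, $\md_GX\le c(G/H)\le\dim G/B\le r^2$.
\end{proof}


\section{Proof of Theorem~\ref{basic}.}\label{proof}

We first collect some general properties of modality. Part~(1) below is
standard, cf.~\cite{po}. Part~(3) rests on the tangent space argument of
R.~W.~Richardson~\cite{ri}.

\begin{lemma}\label{mod}
Let a connected linear algebraic group $F$ act on varieties $X$ and $Y$.

\textup{(1)} If there is an injective equivariant morphism $Y\to X$, or
a surjective equivariant morphism $X\to Y$, then $\md_FY\le\md_FX$.

\textup{(2)} For any $u\in F$ one has
$\dim X^u\le\dim Z_F(u)+\md_FX$.

\textup{(3)} If $S\subseteq F$ is reductive and $K=Z_F(S)^0$, then
$\md_KX^S\le\md_FX$.
\end{lemma}

\begin{proof}
(1) An injective morphism preserves the dimensions of subvarieties and
of orbits. In the surjective case, an irreducible stable subvariety
$Y'\subseteq Y$ is dominated by a component $X'$ of its preimage. This
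component is stable, and $\kk(Y')^F\subseteq\kk(X')^F$.

(2) Consider $J=\{(g,x)\in F\times X\mid gx=x\}$. The union of the
$e$-dimensional orbits in $X$ has dimension at most $e+\md_FX$, and the
fibers of $J$ over it have dimension $\dim F-e$. Hence
$\dim J\le\dim F+\md_FX$. On the other hand, the part of $J$ over the
conjugacy class of $u$ has dimension $\dim F-\dim Z_F(u)+\dim X^u$.

(3) Let $x\in X^S$. The tangent space of $(Fx)^S$ at $x$ lies in
$(\mathfrak f/\mathfrak f_x)^S$, which is the image of
$\mathfrak f^S=\mathfrak k$. So $Kx$ is open in $(Fx)^S$. It follows that
each $F$-orbit meets $X^S$ in finitely many $K$-orbits.

Now let $Y'\subseteq X^S$ be irreducible and $K$-stable. By Rosenlicht's
theorem, a dense open stable subset $X'\subseteq\overline{FY'}$ has a
geometric quotient $X'/F$. The set $Y'\cap X'$ is non-empty, and its
fibers over $X'/F$ are finite unions of $K$-orbits. Therefore
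$d_K(Y')\le\dim X'/F\le\md_FX$.
\end{proof}

The next lemma shows how an isotropy algebra determines a configuration.

\begin{lemma}\label{unique}
Let $\fq\subseteq\sgl(V)$ be an $S_0$-stable Lie subalgebra containing
$\fm_i(F,\theta)$ and $\fm_i(F',\theta')$, where $\dim F=\dim F'$ and
$\theta,\theta'\in Z_i^\circ$. If $(F,\theta)\ne(F',\theta')$, then
$\fr(F)\subseteq\fq$.
\end{lemma}

\begin{proof}
It suffices to find an index $k$ and $\eta\in\Gr(d,W_i)$ such that
\begin{equation}\label{goal}
\eta\ne\theta_k\qquad\text{and}\qquad\fa_{ik}(F,\eta)\subseteq\fq .
\end{equation}
Indeed, let $a\in\fa_{ik}(F,\eta)$ and $b\in\fb_{ik}(F,\theta_k)$. The
image of $b$ lies in $V_0\otimes F$, which is annihilated by $a$. Hence
$ba=[b,a]\in\fq$. As $\eta\not\subseteq\theta_k$, these products span
$$
N_{ik}N_{ik}\otimes\End D_0\otimes\Hom(L/F,F),
$$
and this space contains $\fr(F)$ by~\eqref{schur}.

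If $F=F'$, then \eqref{goal} holds with $\eta=\theta'_k$ for a suitable
$k$.

Suppose that $F\ne F'$. Let $a\in\fa_{i1}(F,\theta_1)$ and
$b\in\fb_{i1}(F',\theta'_1)$. Then $ab-ba\in\fq$, where
$ab\in\End(V_i\otimes W_i)$ and $ba\in\End(V_0\otimes L)$. The subalgebra
$\sgl(D_i)\subset\mathfrak s_0$ normalizes $\fq$ and commutes with $ba$.
Hence $[\sgl(D_i),ab]\subseteq\fq$. As $F'\not\subseteq F$, the products
$ab$ span
$$
N_{i1}N_{i1}\otimes\End D_i\otimes\Hom(W_i/\theta'_1,\theta_1).
$$
By~\eqref{schur}, $\fq$ therefore contains
$$
\mathfrak c=1_E\otimes\sgl(D_i)\otimes\Hom(W_i/\theta'_1,\theta_1).
$$
Since the five subspaces $\theta_j$ are distinct, we may choose $k$ with
$\theta_k\notin\{\theta_1,\theta'_1\}$. We have
$\fa_{ik}(F,\theta_k)\,\mathfrak c=0$ and
$\theta_k\not\subseteq\theta_1'$, so
$$
\fq\supseteq[\mathfrak c,\fa_{ik}(F,\theta_k)]
=\mathfrak c\,\fa_{ik}(F,\theta_k)=\fa_{ik}(F,\theta_1).
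$$
This is \eqref{goal} with $\eta=\theta_1$.
\end{proof}

\begin{lemma}\label{fiber}
Let $X$ be as in Theorem~\ref{basic}. For any $\theta^i\in Z_i$,
$i=1,2,3$, the closed set
$$
X_\theta=\{x\in X^S\mid
\fm_i(F_i,\theta^i)\subseteq\g_x\text{ for }i=1,2,3\}
$$
has dimension at least $\dim R$.
\end{lemma}

\begin{proof}
Put $Z=Z_1\times Z_2\times Z_3$ and $\sigma=(\sigma^1,\sigma^2,\sigma^3)$.
Consider the connected group
$$
Q=R\cdot SL(W_1)\cdot SL(W_2)\cdot SL(W_3)\cdot\rho(\kk^*)\subseteq K,
$$
and let $Y\subseteq X^S\times Z$ be the closure of the orbit
$Q(x_0,\sigma)$. The condition $x\in X_\theta$ on a pair $(x,\theta)$ is
closed. It is $Q$-invariant, because $Q$ preserves the subspaces $F_i$.
It holds at $(x_0,\sigma)$, because $\fn\subseteq\g_{x_0}$. Hence it
holds on all of $Y$.

The variety $Y$ is irreducible and dominates $Z$. The group $R$ acts
trivially on $Z$, and $\dim Rx_0=\dim R$. So $\dim Y\ge\dim Z+\dim R$,
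and each non-empty fiber of $Y\to Z$ has dimension at least $\dim R$.
It remains to show that $Y\to Z$ is surjective. This is clear if $X$ is
complete.

Let $X$ be affine, and embed it as a closed $G$-stable subset in a
$G$-module. In a simple module of highest weight $\mu\ne0$, the group
$\rho(\kk^*)$ acts on the $P_u$-invariants with the single weight
$\langle\mu,\rho\rangle$. This weight is positive, since $G$ is simple
and $\rho$ is non-trivial and dominant. The orbit $Qx_0$ consists of
$P_u$-fixed points, because $Q\subset P$. Thus for every $q\in Q$,
$$
\lim_{t\to0}\rho(t)\,q\,(x_0,\sigma)=(o,q\sigma),
$$
where $o$ is the $G$-invariant component of the vector $x_0$. It follows
that $Y\supseteq\{o\}\times Z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{basic}]
(1) For $i=1,2,3$, let $I_i$ be the set of triples
$$
(x,F,\theta)\in X^S\times\Gr(\dim F_i,L)\times Z_i^\circ
$$
such that $\fm_i(F,\theta)\subseteq\g_x$ and $\fr(F)\not\subseteq\g_x$.
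This set is locally closed and $K$-stable. Lemma~\ref{unique}, applied to
$\fq=\g_x\cap\sgl(V)$, shows that the projection $I_i\to X^S$ is
injective.

Suppose that none of the three projections $I_i\to Z_i^\circ$ is
surjective. For each $i$, choose $\theta^i\in Z_i^\circ$ outside the
image. Then every $x\in X_\theta$ satisfies $\fr(F_i)\subseteq\g_x$ for
all $i$. By~\eqref{R}, the group $R$ fixes $X_\theta$ pointwise.

Take $u\in R$ acting on $L$ with $\ell$ Jordan blocks of size $4$. Its
centralizer in $GL(L)$ has dimension $4\ell^2$. By~\eqref{K},
$$
\dim Z_K(u)\le4\ell^2+3(5d)^2+1\le272d^2 .
$$
Now Lemma~\ref{fiber} and Lemma~\ref{mod}(2),(3) give
$$
294d^2\le\dim X_\theta\le\dim(X^S)^u
\le272d^2+\md_KX^S\le272d^2+\md_GX .
$$
This contradicts the assumption $\md_GX<22d^2$.

(2) We may assume that $\md_GX<22d^2$. By part~(1) and Lemma~\ref{mod},
$$
\md_GX\ge\md_KX^S\ge\md_KI\ge\md_KZ_i^\circ .
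$$
Put $e=\dim\Gr(2d,W_i)$. The tuples in $Z_i^\circ$ that span a subspace
of dimension $2d$ form an irreducible $K$-stable subvariety of dimension
$e+5d^2$. The orbits of $GL(W_i)$ in it have dimension at most
$e+4d^2-1$. Hence $\md_KZ_i^\circ\ge d^2+1$.
\end{proof}

\begin{remark}
A counterexample to {\EA} must have a non-reductive stabilizer. For
{\EC} and reductive $H$ there is an easy obstruction if only
\emph{smooth} projective embeddings are allowed. If such an embedding
has finitely many orbits, then a maximal torus has finitely many fixed
points in it, and $G/H$ is rational by~\cite{bb}. By~\cite{sa},
rationality fails for some finite subgroups $H\subset SL(n)$. This
argument does not apply to singular embeddings.
\end{remark}

We therefore leave open the following

\begin{Question}
Does {\EC} hold for all affine homogeneous spaces of reductive groups?
\end{Question}


\section{Spaces of complexity one.}\label{one}

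Let $O$ be a homogeneous space of the reductive group $G$. A
\emph{$G$-valuation} is a $G$-invariant valuation of $\kk(O)$ which is a
non-negative rational multiple of a divisorial one. It is
\emph{central} if it is trivial on $\kk(O)^B$. By an eigenfunction we
mean a non-zero $B$-eigenvector in $\kk(O)$. Let $\Lambda$ be the lattice
of weights of eigenfunctions. We use the following known facts. For the
first three, see \cite{val} and \cite[\S\S19--21]{ti}.

\begin{enumerate}
\item[(V1)] Every irreducible closed $G$-stable subvariety of an
embedding of $O$ is the center of a $G$-valuation. Any finitely many
non-trivial $G$-valuations are proportional to the valuations of
$G$-stable prime divisors on a single normal embedding.
\item[(V2)] Every divisorial valuation of $\kk(O)^B$ extends to a
$G$-valuation.
\item[(V3)] Restriction to eigenfunctions identifies the central
valuations with a convex cone $\Z\subseteq\Hom(\Lambda,\QQ)$, which
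contains the image of the antidominant chamber. For any $G$-valuation
$v$ and any $w\in\Z$, there is a $G$-valuation equal to $v+w$ on
eigenfunctions.
\item[(V4)] (F.~Knop~\cite{h14}.) The algebra of regular functions on a
normal unirational $G$-variety of complexity at most one is finitely
generated.
\end{enumerate}

Assume now that $O$ is quasiaffine and $c(O)=1$. By L\"uroth's theorem,
$\kk(O)^B=\kk(\PP^1)$. Fix a $G$-valuation $v$ extending the order of
vanishing $\ord_0$ at $0\in\PP^1$. By~(V4), the algebra $\kk[O]$ is
finitely generated. Hence so is $\kk[O]^U$, where $U=B_u$. The weights
of regular eigenfunctions therefore span a polyhedral cone
$\Gamma\subseteq\Lambda\otimes\RR$. It has non-empty interior, since $O$
is quasiaffine. Fix a norm on $\Lambda\otimes\RR$.

\begin{lemma}\label{bound}
There is $C>0$ such that $v(f)\le C|\mu|$ for every eigenfunction
$f\in\kk[O]$ of weight $\mu$.
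\end{lemma}

\begin{proof}
Choose eigenfunctions $e_\mu$ of weight $\mu\in\Lambda$ with
$e_\mu e_\nu=e_{\mu+\nu}$. Let $\varphi_ke_{\mu_k}$, where
$\varphi_k\in\kk(\PP^1)$, be finitely many generators of $\kk[O]^U$. For
$z\in\PP^1$ and $\mu\in\Gamma$ put
$$
h_z(\mu)=\min\Bigl\{\sum a_k\ord_z\varphi_k\Bigm|
a_k\in\RR_{\ge0},\ \sum a_k\mu_k=\mu\Bigr\}.
$$
The minimum exists, because monomials of weight zero in the generators
are constants. Each $h_z$ is piecewise linear, and $h_z=0$ for almost
all $z$. If $f=\varphi e_\mu$ is regular, then
$\ord_z\varphi\ge h_z(\mu)$ for all $z$. The divisor of $\varphi$ has
degree zero, so
$$
v(f)=\ord_0\varphi+v(e_\mu)\le v(e_\mu)-\sum_{z\ne0}h_z(\mu).
$$
The right-hand side is piecewise linear in $\mu$.
\end{proof}

As in \cite{at}, families of orbits in complexity one come from central
valuations. We remove them by a small perturbation in the direction
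of~$v$.

\begin{proof}[\bf Proof of Theorem~\ref{c=1}]
By Theorem~\ref{max} we may assume that $c(G/H)=1$. We begin with the
affine case, where $O=G/H$.

Let $\Sigma$ be the set of non-zero $w\in\Z$ that are non-negative on
$\Gamma$. Put
$$
\Phi=\{\mu\in\Gamma\mid w(\mu)\le0\text{ for some }w\in\Sigma\}.
$$
This is a finite, possibly empty, union of closed cones. Choose a
regular eigenfunction $f_0$ whose weight $\mu_0$ is interior to
$\Gamma$. Then all elements of $\Sigma$ are positive at $\mu_0$.

Let $\mu\in\Phi\setminus\{0\}$, and take $w\in\Sigma$ with $w(\mu)\le0$.
As $\mu$ is dominant, (V3) provides $w'\in\Z$ with $w'(\mu)<0$. For large
$n$, the element $w'+nw\in\Z$ is negative at $\mu$ and positive at
$\mu_0$. By compactness, there are $w_1,\dots,w_s\in\Z$ and $\delta>0$
such that all $w_i(\mu_0)>0$ and $\min_iw_i(\mu)\le-\delta|\mu|$ on
$\Phi\setminus\{0\}$. (We take $s=0$ if this set is empty.)

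Let $v_i$ be the $G$-valuation equal to $w_i+\varepsilon v$ on
eigenfunctions, where $\varepsilon>0$ is rational. Choose $\varepsilon$
so small that $\varepsilon C<\delta$ and all $v_i(f_0)>0$. Put
$$
A=\{f\in\kk[O]\mid v_1(f)\ge0,\dots,v_s(f)\ge0\}.
$$
By Lemma~\ref{bound},
\begin{equation}\label{none}
A\text{ contains no eigenfunction with weight in }\Phi\setminus\{0\}.
\end{equation}

Realize the $v_i$ on a normal embedding as in~(V1), and delete the other
boundary divisors. The algebra of regular functions on the resulting
variety is $A$. So $A$ is finitely generated by~(V4). As
$A[1/f_0]=\kk[O][1/f_0]$, the variety $X=\Spec A$ is an affine embedding
of $O$.

Suppose that $Y\ne X$ is an irreducible closed $G$-stable subvariety with
$c(Y)>0$. Then $\kk[Y]$ contains two linearly independent
$B$-eigenvectors of the same weight $\mu$. They lift to eigenfunctions
$f_1,f_2\in A$. We have $\mu\ne0$, since $A^B=\kk$. Let $w$ be a
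$G$-valuation with center $Y$. It vanishes on all non-zero linear
combinations of $f_1$ and $f_2$. Hence it is trivial on $\kk(f_1/f_2)$
and on the finite extension $\kk(O)^B$ of this field. Thus $w$ is a
non-zero element of $\Z$, and $w(\mu)=0$.

The residue field of $\ord_0$ is $\kk$. So, after a linear change of
$f_1,f_2$, we may assume that $v(f_1)>v(f_2)$. Then
$v_i(f_1)>v_i(f_2)\ge0$ for all $i$. Given $f\in\kk[O]$, we therefore
have $f_1^nf\in A$ for large $n$, and $w(f)=w(f_1^nf)\ge0$. This shows
that $w\in\Sigma$ and $\mu\in\Phi\setminus\{0\}$, contrary
to~\eqref{none}. Hence every irreducible $G$-stable subvariety of $X$
has a dense orbit, and $\md_GX=0$.

For the projective case, realize $G/H$ as an orbit in the
projectivization of a $G$-module. Let $O$ be the cone over this orbit
without its vertex. It is a quasiaffine homogeneous space of
$G\times\kk^*$ of complexity one. The degree of homogeneity is a linear
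function $\deg$ on $\Lambda$, and it lies in $\Z$ by~(V3). Repeat the
argument with $\deg$ added to $\Sigma$ and with $f_0$ of positive degree.
Then \eqref{none} shows also that $A$ is non-negatively graded with
$A_0=\kk$. The variety $\Proj A$ is the required embedding of $G/H$.
\end{proof}


\section{Non-reductive groups and minimal modality.}\label{nonred}

If the acting group has a large unipotent radical, then
Lemma~\ref{unique} can be replaced by the fact that two distinct
hyperplanes span the whole space.

\begin{proof}[\bf Proof of Theorem~\ref{exact}]
The fiber product over $Z$ of $n$ copies of the projective completion of
the line bundle $\LL$ is a complete embedding of $O_n$. The group $M^n$
has $2^n$ orbits in each fiber $(\PP^1)^n$. They are distinguished by
the set of infinite coordinates, and this set is preserved by $G$. Hence
this embedding has modality $\md_GZ$.

Suppose that some complete embedding $X$ of $O_n$ has
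$\md_{G_n}X<\md_GZ$. Let $Y\subseteq X\times Z$ be the closure of the
graph of the projection $O_n\to O$. Then $Y\to Z$ is surjective, and its
fibers have dimension at least $n$.

The group $G_n$ acts on the fixed point set $X_0=X^{M^n}$ through $G$, so
$$
\dim X_0\le\dim G+\md_{G_n}X<n .
$$
Therefore $I=Y\setminus(X_0\times Z)$ still maps onto $Z$.

For $z\in Z$, let $M_z\subset M$ be the hyperplane of linear forms
vanishing at $z$. If $(x,z)\in Y$, then $(M_z)^n$ fixes $x$, since this
is a closed condition which holds on the graph. For $z\ne z'$ we have
$M_z+M_{z'}=M$. Hence the projection $I\to X$ is injective. By
Lemma~\ref{mod}(1),
$$
\md_{G_n}X\ge\md_{G_n}I\ge\md_GZ,
$$
a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{unip}]
Let the vector group $G=\kk^{m+1}$ act on $Z=\PP^{m+1}$ by translations
of an affine chart. The hyperplane at infinity is fixed pointwise, so
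$\md_GZ=m$. Take $n=2m+1$. Then $G_n$ is unipotent and
$O_n\cong\kk^{3m+2}$.
\end{proof}


\begin{thebibliography}{Akh2}

\bibitem[Akh1]{akh}
D.~N.~Akhiezer, Actions with a finite number of orbits,
Funct. Anal. Appl. {\bf 19} (1985), no.~1, 1--4.

\bibitem[Akh2]{akh2}
D.~N.~Akhiezer, On modality and complexity of reductive group actions,
Russian Math. Surveys {\bf 43} (1988), no.~2, 157--158.

\bibitem[Ar]{ar}
I.~V.~Arzhantsev, On modality and complexity of affine embeddings,
Sb. Math. {\bf 192} (2001), no.~8, 1133--1138.

\bibitem[AT1]{at}
I.~V.~Arzhantsev and D.~A.~Timashev, Affine embeddings of homogeneous
spaces, arXiv:math/0004002; see also: Affine embeddings with a finite
number of orbits, Transformation Groups {\bf 6} (2001), no.~2, 101--110.

\bibitem[AT2]{at2}
I.~V.~Arzhantsev and D.~A.~Timashev, On the canonical embeddings of
certain homogeneous spaces, In: Lie Groups and Invariant Theory,
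Amer. Math. Soc. Transl. (2) {\bf 213} (2005), 63--83;
arXiv:math/0308201.

\bibitem[BB]{bb}
A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups,
Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem[Kn1]{val}
F.~Knop, \"Uber Bewertungen, welche unter einer reduktiven Gruppe
invariant sind, Math. Ann. {\bf 295} (1993), 333--363.

\bibitem[Kn2]{h14}
F.~Knop, \"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit
Kompliziertheit eins, Math. Z. {\bf 213} (1993), 33--36.

\bibitem[LV]{lv}
D.~Luna and Th.~Vust, Plongements d'espaces homog\`enes,
Comment. Math. Helv. {\bf 58} (1983), 186--245.

\bibitem[Po]{po}
V.~L.~Popov, Algebraic groups whose orbit closures contain only finitely
many orbits, arXiv:1707.06914.

\bibitem[Ri]{ri}
R.~W.~Richardson, On orbits of algebraic groups and Lie groups,
Bull. Austral. Math. Soc. {\bf 25} (1982), 1--28.

\bibitem[Sa]{sa}
D.~J.~Saltman, Noether's problem over an algebraically closed field,
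Invent. Math. {\bf 77} (1984), 71--84.

\bibitem[Ser]{ser}
F.~J.~Servedio, Prehomogeneous vector spaces and varieties,
Trans. Amer. Math. Soc. {\bf 176} (1973), 421--444.

\bibitem[Ti]{ti}
D.~A.~Timashev, Homogeneous Spaces and Equivariant Embeddings,
Encyclopaedia of Math. Sciences, vol.~138, Springer, Heidelberg 2011.

\bibitem[Vi]{vin}
E.~B.~Vinberg, Complexity of actions of reductive groups,
Funct. Anal. Appl. {\bf 20} (1986), no.~1, 1--11.

\end{thebibliography}
\end{document}
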